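\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{One linear scheme for the interference relay channel:\\ A short proof of its GDoF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symmetric interference relay channel (IRC) is considered in the regime where the relay hears the sources more strongly than the unintended receivers do. Gherekhloo, Chaaban, and Sezgin determined its generalized degrees of freedom (GDoF), and the sum-capacity of its linear deterministic version (LD-IRC), using four transmission schemes and nine tables of rate allocations. A short, self-contained proof of both results is given. The relay acts as a strictly causal linear filter, which leaves an interference channel whose achievable sum-rate depends on four ranks. It is shown that these ranks can be optimized one at a time, and without regard to causality, over a single family of filters. The resulting code carries over to the Gaussian channel by a digit expansion. One converse argument covers both channel models.
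\end{abstract}

\section{Introduction}
Users who share a frequency band disturb each other, and a relay can reduce the resulting loss of rate. The smallest model of this situation is the interference relay channel (IRC) \cite{SE}, a two-user interference channel (IC) assisted by a causal full-duplex relay. Its capacity is unknown in general. Constant-gap results for a class of IRCs can be found in \cite{BPY}.

A coarser measure is the generalized degrees of freedom (GDoF), introduced for the IC in \cite{ETW}. For the symmetric IRC, Chaaban and Sezgin \cite{CS} found the GDoF when the source-relay link is no stronger than the interference link. Gherekhloo, Chaaban, and Sezgin settled the opposite regime, first for strong interference \cite{GCS13} and then in general \cite{GCS}. Their proof passes through the linear deterministic model of \cite{ADT}. It combines common and private signals with decode-forward, compute-forward, and interference neutralization in four schemes, whose rates are tabulated over many sub-regimes. The Gaussian case is then treated with nested lattice codes and a second set of converse proofs.

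In this paper, we reprove the two main theorems of \cite{GCS} with one scheme. The relay applies a linear filter to what it hears. The remaining network is a linear IC with a direct matrix $A$ and a cross matrix $B$, and its achievable sum-rate is a function of four ranks. The key step is to let $B$ range over a polynomially parametrized family of matrices of bounded rank which contains the cross matrix of the channel without relay. A generic member of this family is as good as any other member for all four ranks simultaneously, and it can be realized by a strictly causal relay. Hence, each rank can be bounded separately by counting the entries of a zero-one matrix.

Several ingredients are known. The rate formula for the linear IC is the symmetric case of a result of Xu, Zeng, Guan, and Ho \cite{XZGH}, which builds on \cite{HK,EC}. The use of a delay variable and of generic coefficients comes from algebraic network coding \cite{KM} and was applied to deterministic wireless networks in \cite{KiM}. Rank optimization for an IC with an \emph{instantaneous} relay appears in \cite{LTC}. Digit expansions were used to lift deterministic schemes to Gaussian channels in \cite{JV}. The upper bounds are those of \cite{CS,GCS}, and our derivation reorganizes the genie arguments of \cite{ETW,CS,GCS}. What we add is the family of relay filters, its analysis, and the common treatment of the two models. Apart from textbook information theory, everything that is used is proved here.

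Section~\ref{sec:model} defines the two channels and Section~\ref{sec:main} states the results. Section~\ref{sec:ub} gives the upper bounds, which are proved in the Appendix. The scheme is developed for the deterministic channel in Section~\ref{sec:ld} and transferred to the Gaussian channel in Section~\ref{sec:gauss}.

\emph{Notation}: We write $[k]=\{1,\dots,k\}$ and $x^+=\max\{x,0\}$. Logarithms are to base 2. The rank, column space, and kernel of a matrix are denoted by $\rk$, $\im$, and $\ker$. A matrix is \emph{supported on} $I\times J$ if it vanishes outside the rows $I$ and the columns $J$.

\section{System Model}\label{sec:model}
Transmitter Tx$i$, $i\in\{1,2\}$, encodes a uniform message $W_i$ of rate $R_i$ for receiver Rx$i$. The two messages are independent. In each channel use, the relay and the receivers observe
\begin{equation}\label{eq:ch}
Y_R=2^s(X_1+X_2)+Z_R,\qquad
Y_i=2^dX_i+2^cX_j+2^rX_R+Z_i,\quad \{i,j\}=\{1,2\}.
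\end{equation}
The noises are independent $\mathcal N(0,1)$ variables, i.i.d.\ over time, and the three inputs have average power at most one. The relay symbol $X_R[k]$ is a function of $Y_R[1],\dots,Y_R[k-1]$. The positive numbers $d,c,r,s$ are the strengths of the direct, cross, relay-destination, and source-relay links. This is the model of \cite{GCS} with the inputs divided by $\sqrt P$, so that $d=\frac12\log(Ph_d^2)$, and similarly for $c,r,s$.

The sum-capacity $C_{\mathrm G,\Sigma}(d,c,r,s)$ is the supremum of $R_1+R_2$ over rate pairs achievable with vanishing error probability. For $\alpha,\beta,\gamma>0$, the GDoF is
\[
\mathrm{GDoF}(\alpha,\beta,\gamma)=\lim_{\lambda\to\infty}\frac{C_{\mathrm G,\Sigma}(\lambda,\alpha\lambda,\beta\lambda,\gamma\lambda)}{\lambda}.
\]

\subsection{Linear Deterministic Model}
In the linear deterministic IRC (LD-IRC), the strengths $d,c,r,s$ are non-negative integers, and the signals are vectors in $\mathbb F_2^q$ with $q=\max\{d,c,r,s\}$. We number the input levels downwards from the top and the output levels upwards from the noise floor. A link of strength $\ell$ is then the $q\times q$ matrix $H_\ell$ with ones at the positions $(i,j)$ with $i+j=\ell+1$, and zeros elsewhere. The outputs are
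\begin{equation}\label{eq:ld}
y_R=H_s(x_1+x_2),\qquad y_i=H_dx_i+H_cx_j+H_rx_R .
\end{equation}
Thus, the relay hears the first $s$ entries of $x_1+x_2$, and it can add any vector supported on $[r]$ to both outputs. The relay is again strictly causal, and the sum-capacity is denoted by $C_{\mathrm{det},\Sigma}$. We shall also use \eqref{eq:ld} with $\mathbb Z$ in place of $\mathbb F_2$.

\section{Summary of the Main Results}\label{sec:main}
Throughout, $s>c$ and $m=\max\{d,c\}$. For $d\ne c$, define
\begin{equation}\label{eq:F}
F(d,c,r,s)=\min\begin{Bmatrix}
2\max\{d,r\}\\
\max\{m,r\}+m-\big(c-(s-m)^+\big)^+\\
r+2m-c\\
2\max\{s,\;r+s-c,\;d-c\}\\
m+\max\{d,s\}\\
2\max\{c,\;r+(d-c)^+\}
\end{Bmatrix}.
\end{equation}
For $d=c$, define $F(d,c,r,s)=\max\{d,\min\{r,s\}\}$. Both expressions are continuous and positively homogeneous of degree one.

\subsection{Sum-Capacity of the LD-IRC}
\begin{theorem}[{\cite[Theorem 2]{GCS}}]\label{thm:ld}
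If $s>c$, then $C_{\mathrm{det},\Sigma}=F(d,c,r,s)$.
\end{theorem}

\subsection{GDoF of the Gaussian IRC}
\begin{theorem}[{\cite[Theorem 3]{GCS}}]\label{thm:g}
If $\gamma>\alpha$, then $\mathrm{GDoF}(\alpha,\beta,\gamma)=F(1,\alpha,\beta,\gamma)$.
\end{theorem}
Both converses follow from Lemma~\ref{lem:ub}. Achievability follows from Propositions~\ref{prop:ld} and~\ref{prop:g}, respectively.

\subsection{Discussion}
An example shows why no separate relaying strategies are needed. Let $(d,c,r,s)=(2,1,1,3)$, so that $F=4$, and let $D$ denote a delay of one channel use. Suppose that the relay forwards the third bit of $x_1+x_2$ in the next channel use. The only nonzero row of the end-to-end cross matrix is then $(1,0,D)$ instead of $(1,0,0)$. The input $x_i=(Dv_i,\,v_i',\,v_i)^T$, built from two binary streams $v_i,v_i'$, lies in its kernel and causes no interference. Rx$i$ observes $Dv_i$ and $v_i'+Dv_i$, and so receives two bits per channel use.

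This is the cooperative interference neutralization of \cite{CST,GCS}. Here it is simply a private signal, that is, a signal in the kernel of the cross matrix. The relay has left the rank of that matrix unchanged but has moved its kernel. The general scheme moves the kernel and the column space into generic position.

\section{Upper Bounds for the LD-IRC and the Gaussian IRC}\label{sec:ub}
Let $t=(c-r)^+$ be the number of interfering levels which the relay cannot reach, and put
\begin{align*}
U_1&=2\max\{d,r\}, & U_4&=m+\max\{d,s\},\\
U_2&=\max\{m,r\}+m-t, & U_5&=2\max\{s,\;r+s-c,\;d-c\},\\
U_3&=\max\{m,r\}+\max\{d,s\}-c, & U_6&=2\max\{d-t,\;c,\;r\}.
\end{align*}

\begin{lemma}\label{lem:ub}
Let $s>c$. The sum-capacity of the LD-IRC is at most $\min_kU_k$ if $d\neq c$, and at most $\max\{d,\min\{r,s\}\}$ if $d=c$. The same bounds hold for the Gaussian IRC up to an absolute additive constant.
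\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

It remains to check that
\begin{equation}\label{eq:FU}
F=\min\{U_1,\dots,U_6\}\qquad\text{for } d\ne c.
\end{equation}
The first, fourth, and fifth entries of \eqref{eq:F} are $U_1$, $U_5$, and $U_4$. Since $\max\{m,s\}=\max\{d,s\}$, the second entry is the minimum of $U_3$ and $\max\{m,r\}+m$. The minimum of $\max\{m,r\}+m$ and the third entry is $U_2$, as one sees by distinguishing $r\le c$ from $r>c$. The sixth entry equals $U_6$ if $r\le c$. If $r>c$, both it and $U_6$ are at least $U_1$. This proves \eqref{eq:FU}. Together with the homogeneity of $F$, it gives the converses of Theorems~\ref{thm:ld} and~\ref{thm:g}.

\section{Sum-Capacity Achieving Scheme}\label{sec:ld}
In this section, $\Lambda$ stands for $\mathbb F_2$ or $\mathbb Z$. The first choice gives the achievability of Theorem~\ref{thm:ld}, and the second is used in Section~\ref{sec:gauss}.

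\begin{proposition}\label{prop:ld}
Let $s>c$. For the channel \eqref{eq:ld} over $\Lambda$, there are fixed linear filters for the transmitters and the relay, and a number $n_0$, such that for every $n$ a total of $nF$ symbols of $\Lambda$ is delivered without error in $n+n_0$ channel uses.
\end{proposition}

We identify a finite sequence with a polynomial in the delay variable $D$. Ranks and dimensions are taken over the field of fractions $\mathbb K$ of $\Lambda[D]$.

\subsection{Building blocks}
\begin{lemma}\label{lem:gen}
Consider finitely many matrices $M_\nu$ whose entries are polynomials over $\mathbb K$ in finitely many variables, and assign an infinite subset of $\mathbb K$ to each variable. Suppose that each inequality $\rk M_\nu\ge\rho_\nu$ holds for some values of the variables in $\mathbb K$. Then all of them hold for one choice of values from the assigned subsets.
\end{lemma}
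\begin{proof}
Each $M_\nu$ has a minor of order $\rho_\nu$ which is a nonzero polynomial. The product of these minors is nonzero, and a nonzero polynomial cannot vanish on a product of infinite sets.
\end{proof}

Next, consider the linear IC
\begin{equation}\label{eq:ic}
y_1=Ax_1+Bx_2,\qquad y_2=Ax_2+Bx_1 .
\end{equation}
Let $\mathcal P=A(\ker B)$ be the space in which private signals arrive, and define
\begin{equation}\label{eq:ranks}
\begin{aligned}
a&=\rk A, &
e&=\dim(\im A+\im B)=\rk\begin{bmatrix}A&B\end{bmatrix},\\
f&=\dim\mathcal P=\rk\begin{bmatrix}A\\B\end{bmatrix}-\rk B,\qquad &
g&=\dim(\mathcal P+\im B)=\rk\begin{bmatrix}A&B\\B&0\end{bmatrix}-\rk B .
\end{aligned}
\end{equation}
The rank formulas for $f$ and $g$ follow by projecting the column space of the block matrix onto its lower block.

\begin{lemma}[cf.\ \cite{XZGH}]\label{lem:hk}
There are matrices $V_1,V_2$ over $\Lambda[D]$, with $\min\{2a,2g,e+f\}$ columns in total, such that if $x_1=V_1w_1$ and $x_2=V_2w_2$ in \eqref{eq:ic}, then $y_i$ determines $w_i$.
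\end{lemma}
\begin{proof}
Choose $V_0$ over $\Lambda[D]$ such that $BV_0=0$ and the columns of $AV_0$ are a basis of $\mathcal P$. Choose integers $0\le k_1,k_2\le\min\{a,g\}-f$ with $2f+k_1+k_2=\min\{2a,2g,e+f\}$, so that $k_1+k_2\le e-f$. Put $V_i=[V_0\ \ T_i]$, where $T_i$ has $k_i$ columns. Rx$i$ can decode if $[AV_0\ \ AT_i\ \ BT_j]$ has full column rank. By Lemma~\ref{lem:gen}, it suffices to achieve this for each receiver separately.

Modulo $\mathcal P$, the column spaces of $A$ and $B$ become spaces $\mathcal X$ and $\mathcal Y$ of dimensions $a-f$ and $g-f$, whose sum has dimension $e-f$. Take a $k_i$-dimensional subspace $\mathcal X'\subseteq\mathcal X$ which meets $\mathcal Y$ in the least possible dimension. Then
\[
\dim(\mathcal X'+\mathcal Y)=\min\{k_i+g-f,\;e-f\}\ge k_i+k_j .
\]
Hence, a basis of $\mathcal X'$ can be extended by $k_j$ vectors of $\mathcal Y$ to an independent set. Preimages of these vectors under $A$ and $B$ form $T_i$ and $T_j$.
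\end{proof}

\subsection{The scheme}
A \emph{relay filter} is a $q\times q$ matrix $G$ which is supported on $[r]\times[s]$ and has entries in $D\Lambda[D]$.

\subsubsection*{Encoding at the relay}
The relay adds $G(x_1+x_2)$ to both outputs. This is possible because $G$ reads only levels that the relay hears, writes only to levels that it reaches, and is divisible by $D$. The channel becomes \eqref{eq:ic} with
\[
A=H_d+G,\qquad B=H_c+G .
\]

\subsubsection*{Encoding at the transmitters}
Tx$i$ sends $V_iw_i$, where $V_i$ is given by Lemma~\ref{lem:hk} and the entries of $w_i$ are polynomials of degree less than $n$.

\subsubsection*{Decoding at the receivers}
All signals end after $n+n_0$ channel uses, where $n_0$ depends only on the degrees of $G,V_1,V_2$. Rx$i$ then solves its linear equations for $w_i$. Thus, Proposition~\ref{prop:ld} is a consequence of the following lemma.

\begin{lemma}\label{lem:relay}
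If $s>c$, there is a relay filter for which $\min\{2a,2g,e+f\}\ge F$.
\end{lemma}

\subsection{Choice of the relay filter (Proof of Lemma~\ref{lem:relay})}
Put $u=\min\{r,s\}$. If $d=c$, let $G$ be diagonal, with the entry $D$ at the levels $k$ with $d<k\le u$ and zeros elsewhere. Then $A=B$, $f=0$, and $a=e=g=\max\{d,u\}=F$, as required.

From now on, $d\neq c$. The bounds $U_1$ and $U_4$ in \eqref{eq:FU} give
\begin{equation}\label{eq:half}
F/2\le\max\{d,u\}.
\end{equation}
Define
\[
\bar r=\max\{r,c\},\qquad b=\max\{c,\;u-m\},\qquad \Delta=H_d-H_c .
\]
Note that $t\le b\le\min\{\bar r,s\}$, and that $A=B+\Delta$ whatever the relay does.

\subsubsection*{A family of cross matrices}
Let $B_0$ be $H_c$ with its first $r$ rows set to zero. It has $t$ ones, which lie in the rows $r+1,\dots,c$ and the columns $[t]$. Let $\mathcal B$ be the set of matrices $B$ over $\mathbb K$ such that $B-B_0$ is supported on $[r]\times[s]$ and has rank at most $b-t$. Equivalently,
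\[
B=B_0+\Phi\Psi,
\]
where $\Phi$ has $b-t$ columns and vanishes outside its first $r$ rows, and $\Psi$ has $b-t$ rows and vanishes outside its first $s$ columns. Every $B\in\mathcal B$ has rank at most $b$. Since $s>c$, the $c-t$ ones of $H_c-B_0$ lie in $[r]\times[s]$. Hence $H_c\in\mathcal B$, and $H_c=B_0+\Phi_0\Psi_0$ for some zero-one matrices $\Phi_0,\Psi_0$.

\subsubsection*{Separating the four ranks}
Suppose that we pick four \emph{test matrices} in $\mathcal B$, one for each of $a,e,f,g$, where those for $f$ and $g$ have rank exactly $b$. Apply Lemma~\ref{lem:gen} to the four matrices in \eqref{eq:ranks}, with $A=B+\Delta$. The variables are the free entries of $\Phi$ and $\Psi$, and each is restricted to the corresponding entry of $\Phi_0$ or $\Psi_0$ plus $D\Lambda[D]$. For the resulting $B$, the matrix
\[
G=B-H_c=\Phi\Psi-\Phi_0\Psi_0
\]
is divisible by $D$, so it is a relay filter. As $\rk B\le b$, each of $a,e,f,g$ is at least its value at the corresponding test matrix. It therefore suffices to find test matrices with $a\ge F/2$, $g\ge F/2$, and $e+f\ge F$. They need not be causal.

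\subsubsection*{Test matrices}
Call a pair of sets $(I,J)$ \emph{admissible} if
\[
|I|=|J|=b,\qquad I\subseteq[\bar r],\qquad [t]\subseteq J\subseteq[s].
\]
For such a pair, $\mathcal B$ contains a zero-one matrix $B$ that matches the columns $J$ bijectively to the rows $I$. Indeed, if $t>0$, then $I=[c]$, and $B_0$ matches $[t]$ to the rows $r+1,\dots,c$. In all cases, the remaining $b-t$ rows of $I$ lie in $[r]$ and can be matched arbitrarily to $J\setminus[t]$. This matrix has rank $b$. Its column space is spanned by the coordinates in $I$, and its kernel by the coordinates outside $J$.

The matrix $\Delta$ vanishes where $i+j>m+1$. Since $d\neq c$, it equals $\pm1$ at the $m$ positions with $i+j=m+1$, which we call \emph{pivots}. The rows and columns of any set of pivots form a triangular, invertible submatrix of $\Delta$. Moreover, $A=\Delta$ on $\ker B$, and $\im A+\im B=\im\Delta+\im B$. Consequently,
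\begin{equation}\label{eq:count}
\begin{gathered}
e=m+|I\setminus[m]|,\qquad f=m-b+|J\setminus[m]|,\\
g\ge b+\#\{\text{pivots }(i,j):\ i\notin I,\ j\notin J\}.
\end{gathered}
\end{equation}

\subsubsection*{The sum $e+f$}
Let $I$ consist of the $b$ largest elements of $[\bar r]$, and let $J$ consist of $[t]$ and the $b-t$ largest elements of $[s]$. Then
\[
e+f=2m-b+\min\{b,(r-m)^+\}+\min\{b-t,(s-m)^+\}.
\]
At least one of the two minima equals its second entry, because $b\ge(u-m)^+$, and $t=0$ when $u=s$. Hence, $e+f$ is one of $U_2$, $U_4$, and $U_3+c-b$. The last number is $U_3$ if $b=c$. Otherwise $b=u-m>0$, and it equals $m+\max\{r,s\}\ge U_4$. Thus, $e+f\ge F$.

\subsubsection*{The rank $a$}
By \eqref{eq:half}, it is enough to reach $a=\max\{d,u\}$. If $u\le d$, take $B=H_c$. If $u>m$, then $t=0$, and we take $B$ diagonal with ones at the levels $m+1,\dots,u$. In the remaining case $d<u\le m$, we have $u=r\le c$ and $b-t=r$. The rank condition defining $\mathcal B$ is then void, so $A$ can be any matrix supported on $[r]\times[s]$, in particular one of rank $r$.

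\subsubsection*{The rank $g$}
If $u>m$, then $t=0$. Let both $I$ and $J$ contain $m+1,\dots,u$, and complete them by the rows and the columns, respectively, of the same $b-(u-m)\le m$ pivots. Then \eqref{eq:count} and \eqref{eq:half} give $g\ge u\ge F/2$.

If $u\le m$, then $b=c$. The pivots with row in $[\bar r]$ and column in $[s]\setminus[t]$ are those whose column $j$ satisfies $\max\{t,m-\bar r\}<j\le\min\{s,m\}$. Since $s,m,\bar r\ge c$, their number is at least
\[
\omega=\min\{c-t,\;(\bar r+s-m)^+\}.
\]
Choose an admissible pair containing the rows and the columns of $\omega$ of them. At most $2c-\omega$ pivots have their row in $I$ or their column in $J$. Hence,
\[
g\ge\max\{c,\;m-c+\omega\}\ge\min\big\{\max\{c,m-t\},\ \max\{m,\bar r+s\}-c\big\}.
\]
The second entry of the minimum is at least $U_5/2$. If $r\le c$, the first entry is at least $U_6/2$. If $r>c$, it equals $m$, which is at least $F/2$ by \eqref{eq:half}. Thus, $g\ge F/2$.

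This proves Lemma~\ref{lem:relay}, and with it Proposition~\ref{prop:ld} and Theorem~\ref{thm:ld}.\hfill$\square$

\section{GDoF Achieving Scheme}\label{sec:gauss}
We now send the entries of the integer code as digits in a large base $Q$, which need not be an integer.

\begin{proposition}\label{prop:g}
If $\gamma>\alpha$, then
\[
\liminf_{\lambda\to\infty}\frac{C_{\mathrm G,\Sigma}(\lambda,\alpha\lambda,\beta\lambda,\gamma\lambda)}{\lambda}\ge F(1,\alpha,\beta,\gamma).
\]
\end{proposition}

To prove this, choose $\epsilon>0$ such that $(1-\alpha)/\epsilon$ is an integer. Arbitrarily small such values exist for every real $\alpha$. Write
\[
1/\epsilon=d+\theta,\qquad \alpha/\epsilon=c+\theta,\qquad \beta/\epsilon=r+\theta+\eta,\qquad \gamma/\epsilon=s+\theta',
\]
where $d,c,r,s$ now denote integers, $\theta,\theta'\in[1,2)$, and $\eta\in[0,1)$. For small $\epsilon$, these integers are positive, $s>c$, and $d=c$ exactly when $\alpha=1$. Therefore,
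\begin{equation}\label{eq:lim}
\epsilon F(d,c,r,s)\to F(1,\alpha,\beta,\gamma)\qquad\text{as }\epsilon\to0 .
\end{equation}
With $Q=2^{\epsilon\lambda}$, the four channel gains are $Q^{d+\theta}$, $Q^{c+\theta}$, $Q^{r+\theta+\eta}$, and $Q^{s+\theta'}$.

Fix $\epsilon$, $n$, and the code of Proposition~\ref{prop:ld} over $\mathbb Z$ for $(d,c,r,s)$, and let $\lambda\to\infty$. Draw the message symbols independently and uniformly from $[L]$, where $L=\lfloor Q/\log Q\rfloor$. Since the filters are fixed, all entries of the vectors in \eqref{eq:ld} are $O(L)=o(Q)$.

\subsubsection*{Encoding}
In place of an integer vector $x$, a node sends $\sum_{j=1}^q x_jQ^{-j}=o(1)$. The relay also multiplies its signal by $Q^{-\eta}$. It clips the result to $[-1,1]$, so that the power constraints hold even after a decoding error.

\subsubsection*{Decoding}
With probability $1-o(1)$, all noise samples in the block of $n+n_0$ channel uses have magnitude at most $\sqrt Q$. On this event, and provided that the relay has made no error so far,
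\[
Q^{-\theta}Y_i=\sum_{k=1}^{q}y_{i,k}\,Q^{k-1}+o(1),
\]
where $y_i$ is the output vector of \eqref{eq:ld}. The term $o(1)$ contains the noise and the digits that arrive below level one. The same formula holds at the relay, with $\theta'$ in place of $\theta$. Since all digits are $o(Q)$, dividing by $Q^{q-1}$ and rounding yields the top digit. Subtracting it and repeating yields the others. By induction on time, every node recovers its output of \eqref{eq:ld} throughout the block. Hence, the estimate $\hat w_i$ at Rx$i$ equals $w_i$ with probability $1-o(1)$.

\subsubsection*{Outer code}
Repeat the block, resetting the relay each time. This gives a discrete memoryless IC with inputs $w_i$ and outputs $\hat w_i$. On such a channel, independent random codes and treating interference as noise achieve the rates $I(w_i;\hat w_i)$ per block \cite[Ch.~6]{EK}. By Fano's inequality, the sum of these rates is at least $(1-o(1))\,nF(d,c,r,s)\log L-2$. As $\log L/\lambda\to\epsilon$, the lower limit in Proposition~\ref{prop:g} is at least
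\[
\frac{n}{n+n_0}\,\epsilon F(d,c,r,s).
\]
Let $n\to\infty$, and then let $\epsilon\to0$ and use \eqref{eq:lim}. This proves Proposition~\ref{prop:g} and completes the proof of Theorem~\ref{thm:g}.\hfill$\square$

\appendix[Proof of the Upper Bounds (Lemma~\ref{lem:ub})]
Consider a reliable code of length $n$. All signals below are sequences of length $n$, and $\{i,j\}=\{1,2\}$. We omit the $o(n)$ terms of Fano's inequality. The symbol $\preceq$ denotes an inequality up to an additive term $Kn$, where $K$ is an absolute constant for the Gaussian IRC and $K=0$ for the LD-IRC.

\subsection{A common notation for the two models}
In the Gaussian IRC, a sequence $E$ has \emph{size} $\ell$ if $\big(\frac1n\sum_k\mathbb E\,E[k]^2\big)^{1/2}$ is at most an absolute constant times $2^\ell$. We let $h$ be differential entropy, shifted by a constant per coordinate so that a $\mathcal N(0,1)$ variable has entropy zero.

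In the LD-IRC, read an input $x$ as the formal sum $\sum_k x_k2^{-k}$, with bitwise addition modulo two and no carries. The channel then has the form \eqref{eq:ch}, where each $Z$ is the term that erases the bits with negative exponent. A sequence has \emph{size} $\ell$ if only exponents less than $\ell$ occur in it, and $h$ is Shannon entropy.

In both models, inputs and noises have size $0$, a factor $2^\ell$ adds $\ell$ to the size, and a sum of a few terms has the largest of their sizes. A factor $2^d-2^c$ adds at most $\delta$ to the size, where $\delta=m$ if $d\ne c$ and $\delta=0$ if $d=c$.

We use the genie signals $S_i(\ell)=2^\ell X_i+N_i$, where $N_i$ is a fresh $\mathcal N(0,1)$ noise in the Gaussian IRC and the erasing term in the LD-IRC. Two facts are needed.
\begin{itemize}
\item[(E1)] Let $Y$ be an output or a genie signal. Suppose that each $Y[k]$ can be estimated from side information $\mathcal S$ and the past of $Y$, with an error sequence of size $\ell$. Then $h(Y|\mathcal S)\preceq n\ell^+$.
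\item[(E2)] We have $h(Y_R|W_1,W_2)=h(S_i(\ell)|W_i)=0$. Moreover, $h(Y_i|\mathcal S)\ge0$ whenever $\mathcal S$ consists of messages, genie signals, and outputs other than $Y_i$.
\end{itemize}
In the Gaussian IRC, (E1) follows from the chain rule, the Gaussian entropy bound, and the concavity of the logarithm. The inequality in (E2) holds because $Z_i$ is independent of $\mathcal S$ and the three inputs jointly. In the LD-IRC, the estimate in (E1) leaves at most $2^{\ell^+}$ possibilities for $Y[k]$, and (E2) is immediate.

Put $\sigma_i(\ell)=h(S_i(\ell))$ and $\tau_i=h(Y_i|W_i)$. Since the messages are independent, $h(Y_R|W_j)=\sigma_i(s)$.

\subsection{How much interference must arrive}
We claim that
\begin{equation}\label{eq:leak}
\sigma_i(t)\preceq\tau_j,\qquad \sigma_i(s)\preceq\tau_j+n(s-c).
\end{equation}
Given $(Y_j,W_j)$, one can compute
\[
2^{-c}(Y_j-2^dX_j)=X_i+2^{r-c}X_R+2^{-c}Z_j .
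\]
Using this estimate if $r<c$, and the estimate zero otherwise, we see that
\begin{equation}\label{eq:est}
(Y_j,W_j)\text{ determines }X_i\text{ up to an error of size }-t .
\end{equation}
By (E1), $h(S_i(t)|Y_j,W_j)\preceq0$.

If the past of $Y_R$ is also given, then $X_R[k]$ is known by causality, and so $X_i[k]$ is known up to $2^{-c}Z_j[k]$. This estimates $Y_R$ with the error $Z_R-2^{s-c}Z_j$. By (E1), $h(Y_R|Y_j,W_j)\preceq n(s-c)$.

Finally, for $V=S_i(t)$ and for $V=Y_R$, (E2) gives
\[
h(V|W_j)\le h(V,Y_j|W_j)=\tau_j+h(V|Y_j,W_j).
\]
The left-hand sides are $\sigma_i(t)$ and $\sigma_i(s)$, which proves \eqref{eq:leak}.

\subsection{The six bounds}
Fano's inequality, the chain rule, (E2), and (E1) give
\begin{align}
nR_i&\le I(W_i;Y_i|W_j)\le h(Y_i|W_j)\preceq n\max\{d,r\},\label{eq:1}\\
nR_2&\le I(W_2;Y_2)=h(Y_2)-\tau_2\preceq n\max\{m,r\}-\tau_2,\label{eq:2}\\
nR_1&\le I(W_1;Y_2,Y_1|W_2)\le\tau_2+h(Y_1|Y_2,W_2)\preceq\tau_2+n(\delta-t)^+,\label{eq:3}\\
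nR_1&\le I(W_1;Y_R,Y_1|W_2)\le\sigma_1(s)+h(Y_1|Y_R,W_2)\preceq\sigma_1(s)+n(d-s)^+,\label{eq:4}\\
nR_2&\le I(W_2;Y_R,Y_2)\le h(Y_R)+h(Y_2|Y_R)-\sigma_1(s)\preceq n(s+\delta)-\sigma_1(s),\label{eq:5}\\
nR_i&\le I(W_i;S_i(\ell),Y_i)=\sigma_i(\ell)+h(Y_i|S_i(\ell))-\tau_i\preceq\sigma_i(\ell)-\tau_i+n\max\{d-\ell,c,r\}.\label{eq:6}
\end{align}
The estimates to which (E1) is applied in \eqref{eq:3}--\eqref{eq:6} are as follows.
\begin{itemize}
\item In \eqref{eq:3}, use \eqref{eq:est} and $Y_1=Y_2+(2^d-2^c)(X_1-X_2)+Z_1-Z_2$.
\item In \eqref{eq:4}, the pair $(Y_R,W_2)$ determines $X_R$ and $X_2$, and it determines $X_1$ up to an error of size $-s$.
\item In \eqref{eq:5}, write $Y_2=2^c(X_1+X_2)+2^rX_R+(2^d-2^c)X_2+Z_2$. Since $s>c$, the sequence $Y_R$ determines the first two terms up to an error of size $0$.
\item In \eqref{eq:6}, estimate $Y_i$ by $2^{d-\ell}S_i(\ell)$.
\end{itemize}

For $d\ne c$, adding these inequalities in pairs bounds $R_1+R_2$ as claimed:
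\begin{center}
\begin{tabular}{c|l}
Bound & Inequalities added\\\hline
$U_1$ & \eqref{eq:1} for $i=1,2$\\
$U_2$ & \eqref{eq:2} and \eqref{eq:3}\\
$U_3$ & \eqref{eq:2} and \eqref{eq:4}, using \eqref{eq:leak}\\
$U_4$ & \eqref{eq:4} and \eqref{eq:5}\\
$U_5$ & \eqref{eq:6} for $i=1,2$ with $\ell=s$, using \eqref{eq:leak}\\
$U_6$ & \eqref{eq:6} for $i=1,2$ with $\ell=t$, using \eqref{eq:leak}
\end{tabular}
\end{center}
For $d=c$, we have $\delta=0$. Then \eqref{eq:2} and \eqref{eq:3} give the bound $\max\{d,r\}$, while \eqref{eq:4} and \eqref{eq:5} give $\max\{d,s\}$. The smaller of the two is $\max\{d,\min\{r,s\}\}$. This proves Lemma~\ref{lem:ub}.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{SE} O. Sahin and E. Erkip, ``Achievable rates for the Gaussian interference relay channel,'' in \emph{Proc. IEEE GLOBECOM}, 2007.
\bibitem{BPY} G. Bassi, P. Piantanida, and S. Yang, ``Capacity bounds for a class of interference relay channels,'' arXiv:1403.3036, 2014.
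\bibitem{ETW} R. H. Etkin, D. N. C. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 12, 2008.
\bibitem{CS} A. Chaaban and A. Sezgin, ``On the generalized degrees of freedom of the Gaussian interference relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 7, 2012.
\bibitem{GCS13} S. Gherekhloo, A. Chaaban, and A. Sezgin, ``The generalized degrees of freedom of the interference relay channel with strong interference,'' arXiv:1310.1314, 2013.
\bibitem{GCS} S. Gherekhloo, A. Chaaban, and A. Sezgin, ``Cooperation for interference management: A GDoF perspective,'' arXiv:1505.05277, 2015.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 4, 2011.
\bibitem{XZGH} X. Xu, Y. Zeng, Y. L. Guan, and T. Ho, ``On the capacity region of two-user linear deterministic interference channel and its application to multi-session network coding,'' arXiv:1207.1986, 2012.
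\bibitem{HK} T. S. Han and K. Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, no. 1, 1981.
\bibitem{EC} A. El Gamal and M. H. M. Costa, ``The capacity region of a class of deterministic interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 28, no. 2, 1982.
\bibitem{KM} R. Koetter and M. M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol. 11, no. 5, 2003.
\bibitem{KiM} M. Kim and M. M\'edard, ``Algebraic network coding approach to deterministic wireless relay networks,'' arXiv:1001.4431, 2010.
\bibitem{LTC} T. Liu, D. Tuninetti, and S.-Y. Chung, ``On the DoF region of the two-user interference channel with an instantaneous relay,'' arXiv:1506.06558, 2015.
\bibitem{JV} S. A. Jafar and S. Vishwanath, ``Generalized degrees of freedom of the symmetric Gaussian $K$ user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 7, 2010.
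\bibitem{CST} A. Chaaban, A. Sezgin, and D. Tuninetti, ``Achieving net feedback gain in the linear-deterministic butterfly network with a full-duplex relay,'' in \emph{Information Theory, Combinatorics, and Search Theory}. Springer, 2013.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\end{thebibliography}
\end{document}
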